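\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\widetilde M}
\newcommand{\ga}{\gamma}
\newcommand{\act}{\mathfrak a(\mu_\ell)}
\newcommand{\mas}{\mathfrak m(\mu_\ell)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[An elementary proof of magnetic rigidity]
{An elementary proof of the magnetic rigidity of horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented surface of genus $\geq 2$. G.P. Paternain
characterized horocycle flows, among the magnetic flows of $M$, by the
vanishing of the Liouville action and of the asymptotic Maslov index. He deduced
that they are rigid under $C^1$-conjugacy. We prove both results by integrating
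one identity for a rescaled Pr\"ufer angle. The argument uses no conjugate points
or Green bundles, and does not need the rigidity theorems of Marcus and Ratner.

We also give a short proof, without Aubry--Mather theory, of his theorem on
uniquely ergodic magnetic flows at the Ma\~n\'e critical value.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=PSL(2,\re)$ and let $\Gamma\backslash{\mathbb H}^2$ be a closed hyperbolic
surface. Its unit sphere bundle is $\Gamma\backslash G$, and each
$Y\in sl(2,\re)$ defines a flow $p\mapsto p\,e^{tY}$ there. The {\it horocycle
flows} are those for which $Y$ is nilpotent and nonzero. By a theorem of
G.A. Hedlund \cite{He}, all their orbits are dense.

These flows belong to a much larger family. Throughout the paper, as in
\cite{P1}, $M$ is a closed connected oriented surface of genus $\geq 2$, $g$ is a
Riemannian metric with curvature $K$ and area form $\Omega_a$, and
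$\Omega=f\,\Omega_a$ is a smooth 2-form. The {\it magnetic flow} $\phi$ of
$(g,\Omega)$ is the flow on the unit sphere bundle $\pi:SM\to M$ whose orbits
project to the unit speed curves with geodesic curvature $f$. We write $X$ for its
generator. If $K=-a$ and $f$ are constant, then $ag$ is hyperbolic, rescaling the
fibres identifies $SM$ with some $\Gamma\backslash G$, and $X$ becomes
\[\frac12\begin{pmatrix}\sqrt a&f\\-f&-\sqrt a\end{pmatrix}.\]
Hence such a flow is a horocycle flow exactly when $K+f^2=0$.

G.P. Paternain \cite{P1} recognized this case by means of two numbers attached to
the Liouville probability measure $\mu_\ell$. Let $\alpha$ be the canonical contact
form. The 2-form $\omega=-d\alpha+\pi^*\Omega$ is exact on $SM$, and the
{\it Liouville action} is
\[\act=\int\Theta(X)\,d\mu_\ell,\qquad\text{where } d\Theta=\omega .\]
The second number is the {\it asymptotic Maslov index} $\mas$, which is recalled in
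Section 2.

\medskip

\noindent{\bf Proposition} (\cite{P1}){\bf .} {\it The numbers $\act$ and $\mas$
both vanish if and only if $K$ and $f$ are constant and $\phi$ is a horocycle flow,
that is, $K+f^2=0$.}

\medskip

It leads to the following rigidity theorem.

\medskip

\noindent{\bf Theorem A} (\cite{P1}){\bf .} {\it Suppose that a $C^1$
diffeomorphism conjugates $\phi$ to the horocycle flow of a closed hyperbolic
surface $(\bar M,\bar g)$. Then for some constant $a>0$ the metric $ag$ is isometric
to $\bar g$ and $\Omega=\pm\sqrt a\,\Omega_a$.}

\medskip

(In \cite{P1} the last conclusion is printed with $a$ in place of $\sqrt a$. This is
a misprint: the proof there gives $a=-K=f^2$, and every $a>0$ occurs.)

The purpose of this note is to give simpler proofs. The argument in \cite{P1}
first uses the theorem of \cite{CGIP} that $\mas=0$ rules out conjugate points. It
then takes the Green bundles constructed in \cite{CI} and, following E. Hopf
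\cite{Ho}, integrates the Riccati equation along the resulting measurable solution.
The recent magnetic Hopf theorem of V. Assenza, J. Marshall Reber and I. Terek
\cite{AMT} also goes through Green bundles. For Theorem A, \cite{P1} needs in
addition the independence of the Maslov index from the reference section
\cite{CGIP}, and the rigidity theorem of B. Marcus \cite{Ma} or M. Ratner \cite{Ra}.

We use none of these results. The linearized flow is governed by a scalar equation
$\ddot y+\KK y=0$. For a constant $s>0$, the polar angle $\tau$ of the vector
$(\dot y,sy)$ satisfies
\[s\,\dot\tau=\KK+(s^2-\KK)\cos^2\tau .\]
Unlike the Riccati variable $\dot y/y$, the angle never blows up, so no special
solution has to be constructed. The point is to take $s^2>\max\KK$. The last term is
then nonnegative and does the work of the square in the Riccati equation. The last
step of Theorem A reduces to the fact that a bounded polynomial is constant. The
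only theorem about horocycle flows that we quote is Hedlund's.

The angle goes back to H. Pr\"ufer \cite{Pr}. Computing a rotation number from an
invariant measure on a circle bundle is the method of R. Johnson and J. Moser
\cite{JM}; see also \cite{Ru}. From \cite{P1} we keep the computation of $\act$, its
comparison with the mean of $\KK$, and the plan of carrying both invariants across
the conjugacy. What we need of this is proved again below.

There is a further rigidity statement in \cite{P1}. Let $\theta$ be a primitive of
the lift of $\Omega$ to the universal cover $\M$. The {\it Ma\~n\'e critical value}
$c(g,\Omega)$ is the infimum of those $k$ for which
$\int(\frac12|\dot\ga|^2-\theta(\dot\ga)+k)\,dt\geq 0$ on all absolutely continuous
closed curves $\ga$ in $\M$, of any period.

\medskip

\noindent{\bf Theorem B} (\cite{P1}){\bf .} {\it If $c(g,\Omega)=1/2$ and $\phi$ is
uniquely ergodic, then $K$ and $f$ are constant and $\phi$ is a horocycle flow.}

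\medskip

The original proof relies on Aubry--Mather theory and on an existence theorem for
closed orbits at supercritical energies. Alternatively one can combine the theorem of
C. Taubes \cite{Tau} that unique ergodicity forces $\act=0$ (see also \cite{GN}) with
the main result of \cite{P2}; these use Seiberg--Witten theory and the Selberg
transform respectively. In Sections 5 and 6 we argue directly, with the first and
second variation of a minimizing simple loop. Those two sections play no role in the
proofs of the Proposition and Theorem A. The by-products of \cite{P1} on closed
orbits in arbitrary dimension are not treated here.

\section{Geometric preliminaries}

Let $X_0$ be the geodesic vector field, $V$ the generator of the rotation of the
fibres of $SM$, and $H=[V,X_0]$. The dual coframe $\alpha,\beta,\psi$ satisfies
$\alpha\wedge\beta=\pi^*\Omega_a$ and the structure equations
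\[d\alpha=\psi\wedge\beta,\qquad d\beta=\alpha\wedge\psi,\qquad
d\psi=-K\,\alpha\wedge\beta .\]
We have $X=X_0+fV$. Put
\[\eta=\psi-f\alpha,\qquad \KK=K-Hf+f^2 .\]
Here $Hf(x,v)=d_xf(iv)$, where $i$ is the positive rotation by a right angle.
The coframe $\alpha,\beta,\eta$ is dual to $X,H,V$, and the structure equations give
\begin{equation}\label{str}
\omega=\beta\wedge\eta,\qquad d\beta=\alpha\wedge\eta,\qquad
d\eta=f\omega-\KK\,\alpha\wedge\beta .
\end{equation}
The flow preserves $\omega$ and the volume form $\alpha\wedge\omega$, whose
normalization is $\mu_\ell$. We write $\av{\,\cdot\,}$ for the mean with respect to
$\mu_\ell$, and $\Var f=\av{f^2}-\av f^2$. By the Gauss--Bonnet theorem, $\av K<0$.

\subsection{The action}
Let $b=\av f/\av K$. The form $\Omega-bK\Omega_a$ has integral zero, so
\begin{equation}\label{dec}
\Omega=bK\,\Omega_a+d\varrho
\end{equation}
for a 1-form $\varrho$ on $M$, and $\Theta=-\alpha-b\psi+\pi^*\varrho$ is a primitive
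of $\omega$. Every 1-form $\lambda$ on $SM$ satisfies
\begin{equation}\label{wedge}
\lambda\wedge\omega=\lambda(X)\,\alpha\wedge\omega .
\end{equation}
By Stokes' theorem it follows that
\begin{equation}\label{cycle}
\av{\lambda(X)}=0\qquad\text{if $\lambda$ is smooth and closed}.
\end{equation}
In particular any primitive gives the same action. The functions $\varrho_x(v)$ and
$Hf$ are odd in $v$ and have mean zero. Therefore
\begin{equation}\label{action}
\act=-1-b\av f,\qquad \av\KK=\av K+\av{f^2}=\Var f-\av K\,\act .
\end{equation}

\subsection{The angle}
For $\xi\in T(SM)$ put $y(t)=\beta(d\phi_t\xi)$ and $z(t)=\eta(d\phi_t\xi)$. By
(\ref{str}) and Cartan's formula, ${\mathcal L}_X\beta=\eta$ and
${\mathcal L}_X\eta=-\KK\beta$, that is,
\begin{equation}\label{jacobi}
\dot y=z,\qquad \dot z=-\KK y .
\end{equation}
Fix $s>0$ with $s^2>\max\KK$. Let $P$ be the circle bundle of 2-planes in $T(SM)$
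that contain $X$, with the flow induced by $d\phi_t$. To the plane spanned by $X$ and
$\xi$ we assign the angle $\tau\in\re/\pi{\mathbb Z}$ given by
$(z,sy)=r(\cos\tau,\sin\tau)$, $r\ne0$. This identifies $P$ with
$SM\times\re/\pi{\mathbb Z}$. From (\ref{jacobi}) we get
$\dot\tau=s(z^2+\KK y^2)/r^2$, or
\begin{equation}\label{angle}
s\,\dot\tau=\KK+(s^2-\KK)\cos^2\tau .
\end{equation}
We regard $\dot\tau$ as a smooth function on $P$.

By a {\it lift} of $\mu_\ell$ we mean an invariant Borel probability measure on $P$
that projects to $\mu_\ell$. Lifts exist: take a weak limit of time averages of the
product of $\mu_\ell$ with the uniform measure on the circle.

\subsection{Asymptotic Maslov index}
The formula for $\omega$ defines a symplectic form on $TM$, and $\phi$ is the
restriction of the Hamiltonian flow of $\frac12|v|^2$. For $p\in SM$ and a Lagrangian
plane $E\subset T_pTM$, let $n(E,T)$ be the intersection number of the path
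$d\phi_t(E)$, $0\le t\le T$, with the Maslov cycle. This cycle consists of the
Lagrangian planes meeting $\ker d\pi$ nontrivially. By definition \cite{CGIP}, $\mas$
is the mean of the function ${\mathfrak m}(p)=\lim_{T\to\infty}n(E,T)/T$, which is
defined almost everywhere and does not depend on $E$.

A plane $E\in P$ is Lagrangian. It lies on the Maslov cycle exactly when it contains
$V$, that is, when $\tau=0$. At such a moment the intersection with $\ker d\pi$ is a
line and $\dot\tau=s>0$, so each crossing is transverse and counts $+1$. Hence
$\pi\,n(E,T)=\int_0^T\dot\tau\,dt+O(1)$. Divide by $T$ and integrate. By invariance
and bounded convergence,
\begin{equation}\label{maslov}
\int_P\dot\tau\,d\nu=\pi\,\mas\qquad\text{for every lift $\nu$ of $\mu_\ell$.}
\end{equation}

\section{Proof of the Proposition}

\begin{Lemma}\label{key}
Suppose that $\act=0$ and that $\int_P\dot\tau\,d\nu=0$ for some lift $\nu$ of
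$\mu_\ell$. Then $f$ is constant and $K=-f^2$.
\end{Lemma}

\begin{proof}
Integrating (\ref{angle}) and using (\ref{action}) we obtain
\[0=\Var f+\int_P(s^2-\KK)\cos^2\tau\,d\nu .\]
Both terms are nonnegative. Hence $f$ is constant and $\tau=\pi/2$ on the support of
$\nu$. The support is invariant, so $\dot\tau=0$ on it, and then (\ref{angle}) shows
that $\KK=0$ on it. Its projection to $SM$ is closed and has full Liouville measure,
so it is all of $SM$. Thus $K+f^2=\KK=0$ everywhere.
\end{proof}

If $\act=\mas=0$, the lemma applies by (\ref{maslov}). Conversely, if $f$ is
constant and $K=-f^2$, then $\KK=0$ and (\ref{action}) gives $\act=0$. By
(\ref{angle}) the planes with $\tau=\pi/2$ form an invariant set. It misses the
Maslov cycle, so $\mas=0$. This proves the Proposition. \qed

\begin{Remark}{\rm For an arbitrary pair $(g,\Omega)$ the same integration gives
\[\Var f+|\av K|\,\act\leq\pi s\,\mas\qquad\text{whenever $s>0$ and } s^2>\max\KK .\]
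}\end{Remark}

\section{Proof of Theorem A}

Bars will indicate objects on $S\bar M$. With a suitable orientation of $\bar M$, its
horocycle flow is smoothly conjugate to the magnetic flow $\bar\phi$ with $\bar K=-1$
and $\bar f=1$. So let $F:SM\to S\bar M$ be a $C^1$ diffeomorphism with
$F\circ\phi_t=\bar\phi_t\circ F$. By Hedlund's theorem, continuous $\phi$-invariant
functions are constant. Since $\bar\KK=0$, the form $\bar\eta$ is
$\bar\phi$-invariant and $d\bar\eta=\bar\omega$. Its pullback $F^*\bar\eta$ is a
continuous, nowhere zero, $\phi$-invariant 1-form which vanishes on $X$. This one form
supplies both hypotheses of Lemma \ref{key}.

\subsection{The action vanishes}
The invariant 2-forms $F^*\bar\omega$ and $\omega$ both have kernel $\re X$. Thus
$F^*\bar\omega=\kappa\,\omega$, where $\kappa$ is continuous, invariant and nowhere
zero, hence a nonzero constant. We have
\[\kappa\int_{SM}\omega\wedge\Theta=\int_{SM}F^*(d\bar\eta)\wedge\Theta
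=\int_{SM}F^*\bar\eta\wedge\omega=0 .\]
The middle equality is Stokes' theorem for smooth maps, and it extends to $F$ by
$C^1$ approximation. The last one follows from (\ref{wedge}). By (\ref{wedge}) again,
$\act=0$.

\subsection{The mean rotation vanishes}
The kernel of $F^*\bar\eta$ is an invariant section of $P$, given by a continuous map
$\sigma:SM\to\re/\pi{\mathbb Z}$. This section pushes $\mu_\ell$ forward to a lift
$\nu$. As in the theory of asymptotic cycles \cite{Sc}, approximate $\sigma$
uniformly to write $\sigma=\sigma_0+u$, with $\sigma_0:SM\to\re/\pi{\mathbb Z}$ smooth
and $u:SM\to\re$ continuous. Averaging the change of angle over the time interval
$[0,1]$ gives
\[\int_P\dot\tau\,d\nu=\av{d\sigma_0(X)}+\av{u\circ\phi_1-u}=0,\]
by (\ref{cycle}) and the invariance of $\mu_\ell$.

Lemma \ref{key} now shows that $a:=f^2=-K$ is a positive constant. So $ag$ is
hyperbolic and $\Omega=\pm\sqrt a\,\Omega_a$.

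\subsection{The isometry}
What remains is an infinitesimal form of the polynomial divergence of orbits
exploited in \cite{Ra}, and is probably familiar to experts. Identify $SM$ with
$\Gamma\backslash G$ and $S\bar M$ with $\bar\Gamma\backslash G$ as in the
Introduction, so that $X$ and $\bar X$ are nilpotent elements of $sl(2,\re)$. In the
trivializations by left-invariant vector fields, $d_pF$ is an invertible linear map
$B(p)$ of $sl(2,\re)$, continuous in $p$. Differentiating the conjugacy equation gives
\[B(\phi_tp)=\Ad(e^{-t\bar X})\,B(p)\,\Ad(e^{tX}).\]
The right side is a polynomial in $t$ and the left side is bounded. So $B$ is
$\phi$-invariant, and hence constant. It follows that $F(p\,e^Y)=F(p)\,e^{BY}$ for all
$Y\in sl(2,\re)$. In particular $F$ is smooth, so $B$ preserves brackets.

Every automorphism of $sl(2,\re)$ is conjugation by some $q\in PGL(2,\re)$. As $G$ is
connected, we get $F(ph)=F(p)\,qhq^{-1}$ for all $h\in G$. Since $F$ is injective, $q$
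conjugates the stabilizer of $p$ onto that of $F(p)$. Thus $\Gamma$ and $\bar\Gamma$
are conjugate in $PGL(2,\re)$, the isometry group of ${\mathbb H}^2$, and $ag$ is
isometric to $\bar g$. \qed

\section{Minimizing simple loops in the universal cover}

We use the same letters for objects on $M$ and for their lifts to $\M$. A {\it loop} is
a nonconstant Lipschitz closed curve $\ga$ in $\M$, and $L(\ga)$ is its length. For a
smooth 1-form $\lambda$ on $\M$ let
\[R(\lambda)=\sup_\ga\frac1{L(\ga)}\int_\ga\lambda .\]
For $k>0$, the minimum of $\int(\frac12|\dot\ga|^2+k)\,dt$ over all parametrizations
of $\ga$ is $\sqrt{2k}\,L(\ga)$. Hence $c(g,\Omega)=1/2$ means that $R(\theta)=1$. For
this isoperimetric view of the critical value see \cite{BP}. Minimizing the action
over simple curves is an idea of I. Taimanov \cite{Tai}, developed in \cite{CMP}.

The supremum $R(\lambda)$ may be taken over simple polygonal loops. Indeed, both
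$L(\ga)$ and $\int_\ga\lambda$ are approximated by their values on polygons in general
position, and both are additive when such a polygon is split into simple loops.
Moreover, $\M$ is bi-Lipschitz to ${\mathbb H}^2$. So there is a constant $C$ such that
the disc $D$ bounded by a simple loop of length $L$ satisfies
\begin{equation}\label{iso}
\operatorname{diam}D\leq CL,\qquad \operatorname{area}D\leq C\min(L,L^2).
\end{equation}

\begin{Lemma}\label{loops}
Suppose that $R(\theta)=1$. There are smooth simple loops $\ga_n$ and smooth 1-forms
$\theta_n$ on $\M$, with $d\theta_n=f_n\Omega_a$, such that
\begin{enumerate}
\item $f_n\to f$ and $df_n\to df$ uniformly on $\M$;
\item $S_n(\ga):=L(\ga)-\int_\ga\theta_n$ is nonnegative on all loops, and
$S_n(\ga_n)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varepsilon=1/n$ and choose a simple loop $\ga$ with
$(1+\varepsilon)\int_\ga\theta>L(\ga)$. Let $\chi:\M\to[0,1]$ be smooth, compactly
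supported and equal to $1$ on the disc bounded by this loop, with $|d\chi|\leq1$. Let
$\lambda$ be a primitive of $(1+\varepsilon\chi)\Omega$ and put $R=R(\lambda)$. Then
$R>1$. On the other hand, any simple loop $\ga$, bounding a disc $D$, satisfies
\begin{equation}\label{excess}
\int_\ga\lambda\leq L(\ga)+\varepsilon\int_D\chi|f|\,\Omega_a .
\end{equation}
By (\ref{iso}), $R\leq1+\varepsilon C\max|f|$. So $\theta_n=\lambda/R$ satisfies item 1,
and $S_n\geq0$.

Take a sequence of simple loops along which $\int_\ga\lambda/L(\ga)\to R$. By
(\ref{excess}), they eventually satisfy
\[\tfrac12(R-1)\,L(\ga)\leq\varepsilon\int_D\chi|f|\,\Omega_a .\]
Hence their lengths are bounded and their discs meet the support of $\chi$. By
(\ref{iso}), their lengths are also bounded away from zero and they stay in a compact
set. Parametrize them on $[0,1]$ with constant speed. A subsequence converges
uniformly, with weakly convergent velocities. The integral of $\lambda$ passes to the
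limit, where it is positive, and length is lower semicontinuous. So the limit is a
loop on which $S_n$ vanishes.

Any loop with $S_n=0$, parametrized by arc length, minimizes the action of the
Lagrangian $\frac12|v|^2-\theta_n(v)+\frac12$ among closed curves. By the classical
regularity of Lipschitz minimizers, it is a smooth periodic solution of the
Euler--Lagrange equation. If our loop is not simple, then being immersed it splits at a
double point into a simple loop and another loop. Since $S_n$ is additive and
nonnegative, it vanishes on the simple loop, which is therefore smooth as well.
\end{proof}

\section{Proof of Theorem B}

Parametrize the loops of Lemma \ref{loops} by arc length and put $L_n=L(\ga_n)$.
Consider a variation with normal field $w\,i\dot\ga$ of a curve with geodesic curvature
$k_g$. The first variation of $S_n$ is $\int(f_n-k_g)w\,dt$, and that of $k_g$ is
$\ddot w+(K+k_g^2)w$. Since $\ga_n$ minimizes $S_n$, it has $k_g=f_n$, and
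\begin{equation}\label{second}
\int_0^{L_n}\Big(\dot w^2-\big[K-df_n(i\dot\ga_n)+f_n^2\big]w^2\Big)\,dt\geq0
\end{equation}
for every smooth $L_n$-periodic function $w$.

The curve $(\ga_n,\dot\ga_n)$ projects to a closed curve in $SM$ with velocity
$X+(f_n-f)V$. Let $\mu_n$ be the probability measure given by the time average along
it. Then $\int Xw\,d\mu_n\to0$ for all $w\in C^\infty(SM)$, so every weak limit of
$\mu_n$ is invariant. By unique ergodicity, $\mu_n\to\mu_\ell$. (Large hyperbolic
circles are used in a similar way in \cite{P2}.) Also $L_n\to\infty$, since otherwise
$\mu_\ell$ would be carried by a Lipschitz curve.

By Lemma \ref{loops} and (\ref{iso}),
$\int_{\ga_n}\theta=\int_{\ga_n}\theta_n+o(L_n)=L_n+o(L_n)$. By (\ref{dec}) and the
Gauss--Bonnet theorem for the disc bounded by $\ga_n$,
\[\int_{\ga_n}\theta=b\left(\pm2\pi-\int_0^{L_n}f_n(\ga_n)\,dt\right)
+\int_{\ga_n}\varrho ,\]
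where the sign is the orientation of $\ga_n$. Dividing by $L_n$ and letting
$n\to\infty$ we find $1=-b\av f$. By (\ref{action}), $\act=0$ and $\av\KK=\Var f$.

The same passage to the limit in (\ref{second}) gives
$\av{(Xw)^2-\KK w^2}\geq0$ for all $w\in C^\infty(SM)$. As one does for stable minimal
surfaces \cite{FS}, we test this near the constant function. For $w=1+\delta\,\KK$ it
reads
\[-\Var f-2\delta\av{\KK^2}+O(\delta^2)\geq0 .\]
Taking $\delta=0$ shows that $f$ is constant. Taking $\delta>0$ small then shows that
$K+f^2=\KK=0$. \qed

\end{document}
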